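\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\g}{\gamma}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[$R$-boundedness, $\g$-boundedness and finite cotype]
{$R$-boundedness, $\g$-boundedness and finite cotype: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kwapie\'n, Veraar and Weis proved that the $\g$-bounded and the $R$-bounded families of operators on a Banach space coincide precisely when the space has finite cotype. We give a short and self-contained proof. A symmetry argument replaces the Gaussian tail estimates and gives the optimal bound for the $\g$-bound of $N$ functionals of norm one. The Maurey--Pisier theorem on subspaces isomorphic to $\ell^\infty_N$ is not needed.
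\end{abstract}

\maketitle

\section{Introduction}

In vector-valued harmonic analysis the square function $(\sum_n|x_n|^2)^{1/2}$ is replaced by a Rademacher sum $\sum_n r_nx_n$ or by a Gaussian sum $\sum_n\g_nx_n$. The two choices lead to two substitutes for uniform boundedness of a family of operators, called $R$-boundedness and $\g$-boundedness (see \cite[Chapter 8]{HNVW}). In spaces of finite cotype the two sums have comparable norms \cite{MaPi}, so the two notions agree. Kwapie\'n, Veraar and Weis showed that they agree in no other space. The purpose of this note is to give a simpler proof of their result \cite[Theorem 1.1]{KVW}:

\begin{theorem}\label{thm:main}
For nonzero Banach spaces $X$ and $Y$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item All $\g$-bounded subsets of $\calL(X,Y)$ are $R$-bounded.
\item $X$ has finite cotype.
\end{enumerate}
If these conditions hold, then $\calR(\mathscr T)\lesssim_X\calR^\g(\mathscr T)\le\calR(\mathscr T)$ for all $\mathscr T\subseteq\calL(X,Y)$.
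\end{theorem}

The theorem is also included in the monograph \cite[Theorem 8.6.4]{HNVW}; the comparisons below refer to the original proof. That proof builds on ideas of Montgomery-Smith \cite{Mon}, and its implication (i)$\Rightarrow$(ii) has two main ingredients. The first is the bound $4(N/\log N)^{1/2}$ for the $\g$-bound of the coordinate functionals on $\ell^\infty_N$. It is derived from a lower estimate for $\E\max_n|a_n\g_n|$, whose proof uses Komatsu's tail bound and the inversion of an auxiliary convex function. The second is the Maurey--Pisier theorem, which provides copies of $\ell^\infty_N$ in $X$ to which the example can be transferred.

We use neither ingredient. Each of $\g_1^2,\dots,\g_N^2$ is equally likely to be the largest, and this alone shows that any $N$ functionals of norm one, on any space, have $\g$-bound at most
\[
\Big(N\big/\,\E\max_{n\le N}\g_n^2\Big)^{1/2}=o(N^{1/2}).
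\]
Since the functionals are arbitrary, no copy of $\ell^\infty_N$ has to be found. It suffices to take norming functionals of $N$ vectors with an almost extremal cotype $2$ ratio. Such vectors exist by an elementary submultiplicativity argument.

Two steps are retained from \cite{KVW}: the grouping and symmetrization of the terms of a Gaussian sum, and the passage from finite families to their union. The order $(N/\log N)^{1/2}$ is classical as that of the Gaussian cotype $2$ constant of $\ell^\infty_N$ (see e.g.\ \cite[(2.2)]{Wu} and the reference given there). Our symmetry argument is an instance of the familiar principle that a symmetric convex function does not increase when its arguments are replaced by their mean (cf.\ \cite{MaPr}).

Section \ref{sec:prelim} contains only classical material, with proofs included so that no result on cotype has to be quoted. The new argument is in Section \ref{sec:proof}.

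\section{Preliminaries}\label{sec:prelim}

Banach spaces are real and nonzero (for complex spaces see Remark \ref{rem:complex}). We denote by $(r_n)_{n\ge1}$ a Rademacher sequence and by $(\g_n)_{n\ge1}$ a sequence of independent standard Gaussian variables, independent of $(r_n)_{n \ge 1}$. For a random vector $\xi$ we write $\|\xi\|_2=(\E\|\xi\|^2)^{1/2}$.

\begin{definition}
The \emph{$\g$-bound} $\calR^\g(\mathscr T)$ of a family $\mathscr T\subseteq\calL(X,Y)$ is the least $C\in[0,\infty]$ such that
\[
\Big\|\sum_{j=1}^J\g_jT_jx_j\Big\|_2\le C\Big\|\sum_{j=1}^J\g_jx_j\Big\|_2
\]
for all $J\ge1$, $x_1,\dots,x_J\in X$ and $T_1,\dots,T_J\in\mathscr T$, repetitions being allowed. The \emph{$R$-bound} $\calR(\mathscr T)$ is defined in the same way with $r_j$ in place of $\g_j$. The family is \emph{$\g$-bounded}, respectively \emph{$R$-bounded}, if the corresponding bound is finite.
\end{definition}

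The space $X$ has \emph{finite cotype} if there are $q\in[2,\infty)$ and $c<\infty$ such that
\begin{equation}\label{eq:cotype}
\Big(\sum_n\|x_n\|^q\Big)^{1/q}\le c\,\Big\|\sum_n r_nx_n\Big\|_2
\end{equation}
for all finite sequences in $X$. As usual, the choice of the moment on the right is immaterial by the Kahane--Khintchine inequalities \cite[Theorem 4.7]{LeTa}.

Since $x_n=\E(r_n\sum_k r_kx_k)$, we always have $\max_n\|x_n\|\le\|\sum_n r_nx_n\|_2$. Hence the least constant $d_N=d_N(X)$ such that
\[
\frac1N\sum_{n=1}^N\|x_n\|^2\le d_N\,\E\Big\|\sum_{n=1}^Nr_nx_n\Big\|^2,\qquad x_1,\dots,x_N\in X,
\]
satisfies $d_N\le 1$, and $d_1=1$. The number $(Nd_N)^{1/2}$ is the cotype $2$ constant computed with $N$ vectors; see \cite{Hin} for a study of these constants.

Let $\xi_1,\dots,\xi_N$ be independent, symmetric and square integrable random vectors in $X$, independent of the signs $r_n$. Then $(\xi_n)$ and $(r_n\xi_n)$ have the same distribution. Applying the last two inequalities pointwise and integrating, we get
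\begin{align}
\E\max_{n\le N}\|\xi_n\|^2&\le\E\Big\|\sum_{n=1}^N\xi_n\Big\|^2,\label{eq:max}\\
\frac1N\sum_{n=1}^N\E\|\xi_n\|^2&\le d_N\,\E\Big\|\sum_{n=1}^N\xi_n\Big\|^2.\label{eq:mean}
\end{align}
By \eqref{eq:max} with $N=2$, deleting terms from a Rademacher or Gaussian sum does not increase its norm $\|\cdot\|_2$.

The next proposition goes back to Maurey and Pisier \cite{MaPi}. Part (i) is the elementary first step towards their theorem on $\ell^\infty_N$'s. For part (ii) we follow the standard argument, cf.\ \cite[Proposition 9.14]{LeTa}; it is needed only for the implication (ii)$\Rightarrow$(i) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:classical}
Let $X$ be a Banach space.
\begin{enumerate}[\rm(i)]
\item If $d_M<1$ for some $M$, then $X$ has finite cotype.
\item If $X$ has finite cotype, then there is a constant $C_X$ such that $\|\sum_j\g_jx_j\|_2\le C_X\|\sum_jr_jx_j\|_2$ for all finite sequences in $X$.
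\end{enumerate}
\end{proposition}

\begin{proof}
(i): Note that $M\ge2$, and choose $\alpha\in(0,1]$ with $d_M\le M^{-\alpha}$. Split a Rademacher sum with $MN$ terms into $M$ blocks of length $N$. The definition of $d_N$ within each block, followed by \eqref{eq:mean} for the $M$ block sums, gives $d_{MN}\le d_Md_N$. Thus $d_{M^k}\le M^{-\alpha k}$ for all $k\ge0$. Now let $\|x_1\|\ge\dots\ge\|x_J\|$ and $\|\sum_jr_jx_j\|_2=1$. If $n\le J$ and $M^k\le n<M^{k+1}$, then
\[
\|x_n\|^2\le\frac1{M^k}\sum_{j=1}^{M^k}\|x_j\|^2\le d_{M^k}\le (M/n)^{\alpha}.
\]
Summing over $n$, we obtain \eqref{eq:cotype} for every $q>2/\alpha$.

(ii): By \eqref{eq:cotype} and H\"older's inequality, $d_N\le c^2N^{-2/q}$. Suppose that $\|\sum_jr_jx_j\|_2=1$. For $t>0$ put
\[
\eta_t=\sum_j\one_{\{|\g_j|>t\}}r_jx_j,\qquad p=\P(|\g_1|>t),\qquad N=\lfloor1/p\rfloor\ge\frac{1}{2p}.
\]
Let $(u_j)$ be independent and uniform on $[0,1)$, independent of $(r_j)$. For $1\le n\le N$ let $\xi_n$ be the sum of those $r_jx_j$ for which $(n-1)p\le u_j<np$. Each $\xi_n$ is distributed as $\eta_t$. For fixed $(u_j)$ the $\xi_n$ are disjoint parts of the sum $\sum_jr_jx_j$, so \eqref{eq:mean} applies conditionally on $(u_j)$ and yields $\E\|\eta_t\|^2\le d_N\le c^2(2p)^{2/q}$. Since $\sum_j\g_jx_j$ is distributed as $\sum_j|\g_j|r_jx_j=\int_0^\infty\eta_t\,dt$, we conclude that
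\[
\Big\|\sum_j\g_jx_j\Big\|_2\le\int_0^\infty\|\eta_t\|_2\,dt\le c\int_0^\infty\big(2\,\P(|\g_1|>t)\big)^{1/q}\,dt=:C_X<\infty.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put
\[
m_N=\E\max_{n\le N}\g_n^2.
\]
All we need to know about these numbers is that $m_N\to\infty$. This holds because, for every $t>0$, $\P(\max_{n\le N}\g_n^2\le t)=\P(\g_1^2\le t)^N\to0$.

\begin{lemma}\label{lem:key}
Let $X$ be any Banach space and let $x_1^*,\dots,x_N^*\in X^*$ have norm at most one. Then
\[
\calR^\g(\{x_1^*,\dots,x_N^*\})\le (N/m_N)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_J\in X$, and let $B_1,\dots,B_N$ be a partition of $\{1,\dots,J\}$ into possibly empty sets; $B_n$ consists of the indices at which the functional $x_n^*$ is used. Put
\[
\Gamma_n=\sum_{j\in B_n}\g_jx_j,\qquad a_n=\|\lb\Gamma_n,x_n^*\rb\|_2 .
\]
The variables $\lb\Gamma_n,x_n^*\rb$ are independent centered Gaussians, so they have the same joint distribution as $(a_n\g_n)_{n=1}^N$. In particular $\E|\sum_n\lb\Gamma_n,x_n^*\rb|^2=\sum_na_n^2$, and this is the quantity we have to estimate.

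Let $A_n$ be the event that $\g_n^2$ is the largest of $\g_1^2,\dots,\g_N^2$. Up to null sets these events partition the probability space. Hence the $N$ numbers $\E(\g_n^2\one_{A_n})$ have sum $m_N$, and by symmetry they are equal. Therefore, using \eqref{eq:max} in the last step,
\[
\frac{m_N}{N}\sum_{n=1}^Na_n^2=\E\sum_{n=1}^Na_n^2\g_n^2\one_{A_n}
\le\E\max_{n\le N}a_n^2\g_n^2
\le\E\max_{n\le N}\|\Gamma_n\|^2
\le\E\Big\|\sum_{j=1}^J\g_jx_j\Big\|^2.\qedhere
\]
\end{proof}

\begin{remark}
The lemma is optimal for every $N$. For the coordinate functionals on $\ell^\infty_N$, testing on the unit vectors gives the reverse inequality, so their $\g$-bound equals $(N/m_N)^{1/2}$. In \cite{KVW} this $\g$-bound was shown to lie between $(N/(2\log 2N))^{1/2}$ and $4(N/\log N)^{1/2}$ for $N\ge2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii): Suppose that $X$ does not have finite cotype. For a unit vector $y\in Y$, the map $x^*\mapsto\lb\,\cdot\,,x^*\rb y$ from $X^*$ to $\calL(X,Y)$ preserves $R$-bounds and $\g$-bounds. So it is enough to find a $\g$-bounded subset of $X^*$ which is not $R$-bounded.

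Given $k\ge1$, choose $N$ with $m_N\ge8^k$. Proposition \ref{prop:classical}(i) gives $d_N=1$, so there are $x_1,\dots,x_N\in X$ with
\[
\Big\|\sum_{n=1}^Nr_nx_n\Big\|_2=1\qquad\text{and}\qquad\sum_{n=1}^N\|x_n\|^2\ge N/2 .
\]
Choose $x_n^*\in X^*$ of norm one with $\lb x_n,x_n^*\rb=\|x_n\|$, and let
\[
\mathscr S_k=\big\{2^{-k}(m_N/N)^{1/2}x_n^*:\ 1\le n\le N\big\}.
\]
Lemma \ref{lem:key} gives $\calR^\g(\mathscr S_k)\le2^{-k}$, while testing on $x_1,\dots,x_N$ gives
\[
\calR(\mathscr S_k)^2\ge4^{-k}\,\frac{m_N}{N}\sum_{n=1}^N\|x_n\|^2\ge2^{k-1}.
\]
Thus $\mathscr S=\bigcup_{k\ge1}\mathscr S_k$ is not $R$-bounded. To see that it is $\g$-bounded, let $S_1,\dots,S_J\in\mathscr S$ and $z_1,\dots,z_J\in X$, and partition the indices into sets $I_k$ such that $S_j\in\mathscr S_k$ for $j\in I_k$. Then
\[
\Big\|\sum_{j=1}^J\g_jS_jz_j\Big\|_2\le\sum_{k\ge1}2^{-k}\Big\|\sum_{j\in I_k}\g_jz_j\Big\|_2\le\Big\|\sum_{j=1}^J\g_jz_j\Big\|_2 .
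\]

(ii)$\Rightarrow$(i): This is the usual argument. Let $T_j\in\mathscr T$ and $x_j\in X$. Since $\E|\g_j|=(2/\pi)^{1/2}$ and $(|\g_j|r_j)$ is distributed as $(\g_j)$, Jensen's inequality and Proposition \ref{prop:classical}(ii) give
\[
(2/\pi)^{1/2}\Big\|\sum_jr_jT_jx_j\Big\|_2\le\Big\|\sum_j\g_jT_jx_j\Big\|_2\le C_X\calR^\g(\mathscr T)\Big\|\sum_jr_jx_j\Big\|_2 .
\]
Hence $\calR(\mathscr T)\le(\pi/2)^{1/2}C_X\calR^\g(\mathscr T)$. Finally, applying the definition of $\calR(\mathscr T)$ to the vectors $|\g_j|x_j$ for fixed $(\g_j)$, squaring and integrating, we obtain $\calR^\g(\mathscr T)\le\calR(\mathscr T)$.
\end{proof}

\begin{remark}\label{rem:complex}
For a complex space, apply Lemma \ref{lem:key} to the real parts and to the imaginary parts of the functionals. This gives the lemma with an additional factor $\sqrt2$. The $\g$-bounds in the proof of (i)$\Rightarrow$(ii) acquire the same factor, and nothing else changes.
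\end{remark}

\end{document}
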